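\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\FF{\mathbb{F}}
\def\cV{{\mathcal V}}\def\cX{{\mathcal X}}\def\cL{{\mathcal L}}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title[Skew-symmetric forms with a quadratic relation]{On spaces of skew-symmetric forms with a non-degenerate quadratic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Systems of $n$ conservation laws with a third-order Hamiltonian structure lead to the variety $\cV_n$ of $n$-planes in $\wedge^2\CC^{n+2}$ whose quadratic relations are spanned by one non-degenerate form. Ferapontov and Manivel proved that $\cV_4$ is irreducible and dominates the moduli space of cubic surfaces.

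We settle the irreducibility question for all $n\ge3$: the variety $\cV_n$ is irreducible if and only if $n\le5$. The same holds when the relation is not required to be unique. For systems with distinct characteristic speeds, the sharp bound is $n\le 6$.

We also classify all the planes of $\cV_4$, and determine exactly which cubic surfaces they produce.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A system of conservation laws
\begin{equation}\label{sys}
u^i_t=[V^i(\mathbf u)]_x,\qquad i=1,\dots,n,
\end{equation}
defines a congruence of lines in $\PP^{n+1}$, those joining $(\mathbf u:1:0)$ to $(V(\mathbf u):0:1)$, see \cite{AF}. Ferapontov, Pavlov and Vitolo \cite{FPV} showed that a third-order Hamiltonian structure forces this congruence to be cut out by an $n$-plane $H\subset\wedge^2V$, where $V=\CC^{n+2}$. The structure itself becomes a non-degenerate element $q$ in the kernel of
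$$Sym^2H\longrightarrow\wedge^4V.$$
We call the elements of this kernel the \emph{relations} of $H$.

Let $\cX_n$ be the variety of pairs $(H,[q])$, with $q$ a non-degenerate relation. It has two natural open subsets. The first one, $\cV_n$, is defined by the condition that $q$ is the only relation up to scalar; we regard it as a subvariety of $G(n,\wedge^2V)$. The second one, $\cX_n^h$, corresponds to systems whose (complex) characteristic speeds are distinct.

The cases $n\le3$ are classified in \cite{FPV}; see also \cite{LLOV}. Ferapontov and Manivel \cite{FM} proved that $\cV_4$ is irreducible of dimension $38$. Their proof relies on the birationality of $\omega\mapsto\omega\wedge\omega$, which is special to six variables. Our first result covers every $n$.

\begin{theorem}\label{A}
Let $n\ge3$.
\begin{enumerate}
\item Each of $\cV_n$ and $\cX_n$ is irreducible if and only if $n\le5$. For $n=3,4,5$ their dimension is $21$, $38$, $59$.
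\item $\cX_n^h$ is irreducible if and only if $n\le6$. The dimension of $\cX^h_6$ is $82$.
\end{enumerate}
\end{theorem}

We then solve the classification problem for $\cV_4$ posed in \cite{FM}. Given a basis $e_1,e_2,e_3,f_1,f_2,f_3$ of $\CC^6$ and a matrix $M$, write $\omega_M=\sum M_{ij}e_i\wedge f_j$. Consider the nine-dimensional spaces
\begin{align*}
K_1&=\{\omega_M:\ M \text{ of size } 3\},\\
K_2&=\{\omega_M:\ M\text{ symmetric of size }3\}\oplus\wedge^2\langle e_1,e_2,e_3\rangle,\\
K_3&=\{\omega_M:\ M\text{ symmetric of size }2\}\oplus\wedge^2\langle e_1,e_2,e_3,f_3\rangle .
\end{align*}

\begin{theorem}\label{B}
A four-plane $H\subset\wedge^2\CC^6$ belongs to $\cV_4$ if and only if it contains no form of rank two and, for a suitable basis, lies in $K_1$, $K_2$ or $K_3$.
\end{theorem}

The Pfaffian cuts out on $\PP H$ the \emph{characteristic surface} $S_H$. It is shown in \cite{FM} that the general $H\in\cV_4$ lies in $K_1$ and that all smooth cubic surfaces occur. Several singular surfaces are treated there, but the exact image of $H\mapsto S_H$ is left open.

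\begin{theorem}\label{C}
Every cubic surface is the characteristic surface of some $H\in\cV_4$, with exactly the following exceptions:
\begin{enumerate}
\item irreducible cones, and unions of three planes (distinct or not);
\item surfaces with singularities $2A_1+A_2$, $A_1+2A_2$, $3A_2$, $A_1+A_4$, $D_4$, $D_5$ or $E_6$.
\end{enumerate}
A general cubic surface comes from exactly $36$ orbits of $PGL_6$ in $\cV_4$.
\end{theorem}

We do not enumerate the components in the reducible range. The intersection $\cV_n\cap\cX^h_n$ is irreducible for $n\le6$ by Theorem \ref{A}, but we prove its reducibility only for large $n$ (Proposition \ref{large}).

\section{Problem and strategy}

\subsection{The equations}

From now on we mostly omit the sign $\wedge$ between forms. In a suitable basis of $H$, a non-degenerate relation reads
\begin{equation}\label{sq}
\omega_1^2+\dots+\omega_n^2=0 .
\end{equation}
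Let $Y_n\subset(\wedge^2V)^n$ be the set of solutions. The open subset of linearly independent solutions is a principal bundle over $\cX_n$, with group $\CC^*\cdot O_n$. So the expected dimension of $\cX_n$ is
$$d_n=n\binom{n+2}2-\binom{n+2}4-\binom n2-1 ,$$
which equals $21,38,59,82$ for $n=3,4,5,6$.

Irreducibility will follow from estimates on the ranks of the quadrics defining $Y_n$. To prove reducibility, we will exhibit special properties that survive all small deformations.

\subsection{Supports}

The \emph{support} of a family of multivectors is the smallest subspace $U\subset V$ whose exterior algebra contains them. We will use the following standard facts. Multiplication by a two-form of rank at least six is injective on $\wedge^2V$. If $\omega$ has rank four and support $S$, multiplication by $\omega$ maps $S$ bijectively onto $\wedge^3S$, and its kernel on $\wedge^2V$ lies in $\wedge^2S$. Every pencil in $\wedge^2\CC^4$ contains a form of rank two.

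\subsection{A normal form}

We denote by $\iota_x$ the contraction with $x\in V^*$.

\begin{definition}
An $n$-plane $H$ is \emph{hyperbolic} if there are independent $x,y\in V^*$ such that $\omega(x,y)=0$ for all $\omega\in H$, the map $\iota_x:H\to E:=\ker x\cap\ker y$ is bijective, and $\iota_y\iota_x^{-1}$ has $n$ distinct eigenvalues. We let $\cX^h_n\subset\cX_n$ be the corresponding subset.
\end{definition}

For $x=(\mathbf u,1,0)$ and $y=(V(\mathbf u),0,1)$, differentiating the equations $\omega(x,y)=0$ identifies these eigenvalues with the characteristic speeds of \eqref{sys}. Since $\iota_x$ is bijective, the implicit function theorem lets $y$ vary continuously with $H$. So the subset $\cX^h_n$, which is constructible, is open.

Choose $a,b\in V$ dual to $x,y$, and a basis of eigenvectors $e_1,\dots,e_n$ of $E$, with eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$. Then $H$ has a basis
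\begin{equation}\label{nf}
\omega_i=\Big(a+\lambda_ib+\sum_{l\ne i}c_{il}e_l\Big)e_i+\nu_i ,
\end{equation}
where $\nu_i\in\wedge^2E$ does not involve $e_i$. In particular the support of $H$ is $V$. The part of $\omega_i\omega_j$ divisible by $ab$ is $(\lambda_i-\lambda_j)abe_ie_j$. Hence every relation is diagonal in this basis, and after rescaling the $e_i$ we may suppose that $q$ is \eqref{sq}.

The terms of \eqref{sq} of degree one in $a,b$ give $\sum e_i\nu_i=\sum\lambda_ie_i\nu_i=0$. Thus, for each triple $I=\{i<j<k\}$, the coefficients of $e_I=e_ie_je_k$ in $e_i\nu_i$, $e_j\nu_j$, $e_k\nu_k$ are proportional to $\lambda_j-\lambda_k$, $\lambda_k-\lambda_i$, $\lambda_i-\lambda_j$. Equivalently, there are scalars $t_I$ such that
$$\nu_i=\sum_{j<k,\ j,k\neq i}t_{\{i,j,k\}}(\lambda_j-\lambda_k)e_je_k .$$
Let $c^l\in\CC^n$ be the vector $(c_{il})_i$, with $c_{ll}=0$, and set
\begin{gather*}
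\delta_I(v)=(\lambda_j-\lambda_k)v_i+(\lambda_k-\lambda_i)v_j+(\lambda_i-\lambda_j)v_k,\\
D(c,t)=\sum_I\sum_{l\notin I}t_I\,\delta_I(c^l)\,e_le_I .
\end{gather*}
What remains of \eqref{sq} is the following equation in $\wedge^4E$:
\begin{equation}\label{Z}
2D(c,t)+\sum_i\nu_i^2=0 .
\end{equation}
Let $Z_n$ be the variety of its solutions $(\lambda,c,t)$, with the $\lambda_i$ distinct. All our choices can be made continuously when $(H,[q])$ moves a little. We have proved:

\begin{lemma}\label{normal}
Formula \eqref{nf} defines a surjective morphism $GL(V)\times Z_n\to\cX^h_n$, which is open for the classical topology.
\end{lemma}

\begin{lemma}\label{conn}
If the triples $I$ with $t_I\ne0$ form a connected hypergraph on $\{1,\dots,n\}$, then $H\in\cV_n$. Moreover $\cV_n\cap\cX_n^h$ is non-empty for all $n\ge3$.
\end{lemma}

\begin{proof}
Let $\sum q_i\omega_i^2$ be a relation. The terms of degree one in $a,b$ show, as above, that $q_i=q_j=q_k$ whenever $t_{\{i,j,k\}}\ne0$. This proves the first claim. For the second, take $c=0$, and $t_I\neq 0$ exactly when $I\supset\{1,2\}$. Each $\nu_i$ is divisible by $e_1$ or $e_2$, so \eqref{Z} holds.
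\end{proof}

\section{Irreducibility}

\subsection{At most five forms}

We use a criterion based on the classical count of zeros of quadrics by Gauss sums (see e.g. \cite{HB}).

\begin{lemma}\label{gauss}
Let $F:\CC^N\to\CC^w$ be given by quadratic forms with integer coefficients. Suppose that for every $\rho$, the set of non-zero linear forms $\phi$ such that $\phi\circ F$ has rank $\rho$ is empty or has dimension less than $\rho/2$. Then $F^{-1}(0)$ is irreducible of dimension $N-w$.
\end{lemma}

\begin{proof}
Reduction modulo a large prime $p$ preserves the dimensions of the rank strata, as well as the number and dimensions of the geometric components of $F^{-1}(0)$. Let $Q$ be a power of $p$, and $\chi$ a non-trivial additive character of $\FF_Q$. A quadratic Gauss sum of rank $\rho$ on $\FF_Q^N$ has modulus $Q^{N-\rho/2}$. So the number of zeros of $F$ is
$$Q^{-w}\sum_\phi\sum_{v}\chi(\phi(F(v)))=Q^{N-w}\big(1+O(Q^{-1/2})\big).$$
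Apply the Lang--Weil estimate \cite{LW} over fields on which all the components are defined. It shows that there is exactly one component of dimension at least $N-w$, and that its dimension is $N-w$. No component can be smaller, since there are $w$ equations.
\end{proof}

\begin{proposition}\label{five}
For $n=3,4,5$, the variety $\cX_n$ is irreducible of dimension $d_n$.
\end{proposition}

\begin{proof}
We apply the lemma to $Y_n$. A linear form on $\wedge^4V$ is the product with some $\psi\in\wedge^{n-2}V$. If $r$ is the rank of $\omega\mapsto\psi\omega^2$, then $\rho=nr$. We sort the non-zero $\psi$ by the dimension $s$ of their support:
$$\begin{array}{c|c|ccc|cccc}
n&3&4&4&4&5&5&5&5\\
s&1&2&4&6&3&5&6&7\\ \hline
\text{dimension}&5&9&14&15&13&20&26&35\\
r&6&6&10&15&6&10&12&\ge15
\end{array}$$
The dimensions are given by $s(n+2-s)+\binom{s}{n-2}$. In each column the dimension is less than $nr/2$, so we only have to justify the last row.

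A decomposable $\psi$ gives the Pl\"ucker quadric of a four-dimensional quotient, so $r=6$. Let $n=4$. If $s=6$ then $r=15$. If $s=4$, write $V=S\oplus S'$ with $S$ the support. Our form pairs $\wedge^2S$ with the line $\wedge^2S'$ and is non-degenerate on $S\otimes S'$, so $r=2+8$.

Let $n=5$. If $s=5$, then $\psi$ is the product of a vector and a form of rank four, and we are in the previous case. If $s=6$, with support $S$, write $\omega=\omega'+ve_7$ with $\omega'\in\wedge^2S$ and $v\in S$. Then $\psi\omega^2=2\psi\omega'\,ve_7$. No vector divides $\psi$, since $s$ would then be odd. So $v\mapsto\psi v$ is injective and $r=12$.

If $s=7$, Schouten's classification \cite[\S35]{Gu} says that $\psi$ is equivalent to one of
\begin{gather*}
e_{123}+e_{145}+e_{167},\qquad e_{125}+e_{136}+e_{147}+e_{234},\qquad e_{134}+e_{256}+e_{127},\\
e_{125}+e_{346}+e_{137}+e_{247},\qquad e_{123}+e_{456}+e_{147}+e_{257}+e_{367}.
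\end{gather*}
Take respectively $\xi=e_1^*,\ e_1^*,\ e_1^*+e_2^*,\ e_1^*+e_3^*,\ e_7^*$. Then $\iota_\xi\psi$ has rank six, so our quadratic form is non-degenerate on $\wedge^2\ker\xi$, and $r\ge15$.
\end{proof}

\subsection{Hyperbolic six-planes}

For $n=6$, \eqref{Z} is a system of $15$ affine equations in the $30$ unknowns $c_{il}$. Fix $\lambda$, and let $T_j\subset\CC^{20}$ be the set of $t$ for which the image of $D(\cdot,t)$ has codimension $j$.

\begin{lemma}\label{corank}
For $j\ge1$, we have $\dim T_j\le19-j$.
\end{lemma}

\begin{proof}
Let $N=\CC^6/\langle(1,\dots,1),\lambda\rangle$, and let $P_1,\dots,P_6\in N$ be the images of the standard basis. Any four of them are independent, because the $\lambda_i$ are distinct. The form $\delta_I$ descends to $N$, where its kernel is spanned by the $P_l$ with $l\notin I$. So we may regard $c$ as an element of $C=\bigoplus_lN/\CC P_l$, which has dimension $18$.

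We must show that the pairs $(\phi,t)$, with $0\ne\phi\in\wedge^2E$ and $\phi\wedge D(\cdot,t)=0$, form a set of dimension at most $19$. For each $\phi$, the two kernels of the bilinear form $\phi\wedge D$ on $C\times\CC^{20}$ differ in dimension by two. So it is enough to bound by $17$ the dimension of the set of pairs $(\phi,c)$ with $\phi\ne0$ and $\phi\wedge D(c,\cdot)=0$. This last condition reads
\begin{equation}\label{tri}
\phi_{pq}c^l+\phi_{ql}c^p+\phi_{lp}c^q\in\langle P_p,P_q,P_l\rangle\qquad\text{for all distinct }p,q,l.
\end{equation}
By symmetry and homogeneity we may impose $\phi_{12}=1$, and the required bound becomes $16$.

Lift $c^1,c^2$ to $N$ by fixed linear sections. Let $p,q,l$ now range over $\{3,\dots,6\}$. The triples $\{1,2,l\}$ in \eqref{tri} give
$$c^l=\phi_{1l}c^2-\phi_{2l}c^1+u_lP_1+v_lP_2 \pmod{P_l}$$
for some scalars $u_l,v_l$. Put $\psi_{pq}=\phi_{pq}-\phi_{1p}\phi_{2q}+\phi_{1q}\phi_{2p}$. Let $g_{pq}$ be the linear form on $N$ which vanishes on $P_1,P_p,P_q$ and equals $1$ on $P_2$. The triples $\{1,p,q\}$ give
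\begin{equation}\label{half}
\psi_{pq}\,g_{pq}(c^1)=v_p\phi_{1q}-v_q\phi_{1p}.
\end{equation}
For fixed $\psi\in\CC^6$, this is a system in $(c^1,v_l,\phi_{1l})\in\CC^3\times\CC^4\times\CC^4$. The triples $\{2,p,q\}$ give a system of the same shape in the remaining variables $(c^2,u_l,\phi_{2l})$.

The left side of \eqref{half} is a skew matrix $G(c^1)$ of size four. The wedge product $\CC^4\times\CC^4\to\wedge^2\CC^4$ has image $\{\Pf=0\}$. Its fibers have dimension five over zero and three elsewhere. So the solutions of \eqref{half} have dimension at most
$$m=\max\big(5+\dim\ker G,\ 3+\dim\{c^1:\Pf G(c^1)=0\}\big).$$
The $g_{pq}$ define the six lines joining four points in general position in the plane $\PP(N/\CC P_1)$. No four of these lines are concurrent. Let $s$ be the number of non-zero coordinates of $\psi$. For $s=0,1,2,3,4$ we get $m\le8,7,6,6,6$. The same bounds hold for the second system, so the total dimension is at most $16,15,14,15,16$.

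For $s\ge5$, the map $G$ is injective. So $m\le5$, unless $\Pf G$ vanishes identically, in which case $m=6$. Now $\Pf G$ is a combination of the three singular conics through our four points, with coefficients $\psi_{34}\psi_{56}$, $\psi_{35}\psi_{46}$, $\psi_{36}\psi_{45}$. These conics satisfy a single linear relation, which involves all three. Hence, for either system, $\Pf G\equiv 0$ only on a four-dimensional set of $\psi$. The total dimension is at most $\max(6+5+5,\,4+6+6)=16$.
\end{proof}

\begin{proposition}\label{six}
$\cX^h_6$ is irreducible and unirational, of dimension $82$.
\end{proposition}

\begin{proof}
Every component of $Z_6$ has dimension at least $6+30+20-15=41$. By Lemma \ref{corank}, the part where $D(\cdot,t)$ has corank $j\ge1$ has dimension at most $6+(19-j)+(15+j)=40$. So the part where $D(\cdot,t)$ is onto is dense. It is an affine bundle over an open set of pairs $(\lambda,t)$, hence irreducible and rational. By Lemma \ref{normal}, $\cX^h_6$ is irreducible and unirational.

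At a point of this dense part, $H\wedge(\wedge^2V)$ contains $\wedge^4E$, because $\sum_{i,l}c'_{il}\,e_le_i\,\omega_i=D(c',t)$ for all $c'$. The products $\omega_ie_je_k$ then give $\langle a,b\rangle\wedge(\wedge^3E)$, and the products $\omega_ibe_j$ give the rest of $\wedge^4V$. So the equations \eqref{sq} have independent differentials there, and the dimension is $d_6$.
\end{proof}

\section{Extra components}

\subsection{Planes with small support}

Let $H$ have support $U$, and let $\Syz(H)$ be the kernel of $H\otimes U\to\wedge^3U$. If $H$ has a basis satisfying \eqref{sq}, we get an injective map
\begin{equation}\label{triv}
U^*\longrightarrow\Syz(H),\qquad\xi\mapsto\sum\omega_i\otimes\iota_\xi\omega_i .
\end{equation}

\begin{definition}
A plane $H\in\cV_n$ is \emph{tight} if $\dim U=\dim\Syz(H)=n+1$.
\end{definition}

\begin{lemma}\label{rigid}
If $H$ is tight, every plane of $\cV_n$ close to $H$ has its support in a hyperplane.
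\end{lemma}

\begin{proof}
Write $V=U\oplus\CC z$, and let $(\bar\omega_i+zv_i)$ be a nearby solution of \eqref{sq}, with $\bar\omega_i\in\wedge^2U$ and $v_i\in U$. Then $\sum\bar\omega_i^2=0$ and $\sum\bar\omega_iv_i=0$. By semicontinuity, \eqref{triv} is bijective for the span of the $\bar\omega_i$. So $v_i=\iota_\xi\bar\omega_i$ for some $\xi\in U^*$. Extend $\xi$ to $V$ by $\xi(z)=-1$. Then $\iota_\xi(\bar\omega_i+zv_i)=0$ for all $i$.
\end{proof}

We construct tight planes by induction, carrying along the following property.

\smallskip
\noindent$(*)$ \emph{There are decompositions $H=L\oplus\CC\omega$ and $q=q_L+\omega^2$, with $q_L\in Sym^2L$ and $\omega$ of rank four, and a two-plane $P$ in the support of $\omega$, such that $L\cap(P\wedge U)=0$.}

\begin{lemma}\label{base}
There is a tight six-plane satisfying $(*)$.
\end{lemma}

\begin{proof}
Let $U=\langle e_0,e_1,e_2,e_3,f_1,f_2,f_3\rangle$ and $\pi_i=e_if_i$. Let $H$ be spanned by
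$$\begin{array}{lll}
\alpha=e_0e_1+f_1e_2+f_2e_3,\quad&\beta=e_0e_3+e_1e_2,\quad&\gamma_1=\pi_1-\pi_2,\\
\bar\alpha=e_0f_1+e_1f_2+e_2f_3,&\bar\beta=e_0f_3+f_1f_2,&\gamma_2=\pi_2-\pi_3 .
\end{array}$$
With $\Omega=e_0(e_1e_2f_3+f_1f_2e_3)$, we have $\alpha\bar\alpha=\Omega+\pi_1\pi_2+\pi_2\pi_3$ and $\beta\bar\beta=\Omega-\pi_1\pi_2$. This gives the non-degenerate relation
$$q=\alpha\bar\alpha-\beta\bar\beta+\gamma_1^2+\tfrac12\gamma_2^2 .$$

Give $e_i$ and $f_i$ the weights $i$ and $-i$. The involution $e_i\leftrightarrow f_i$ ($i\geq 1$) preserves $H$, so we need only consider non-negative weights. The five products of weight zero span the four-dimensional space $\langle\Omega,\pi_i\pi_j\rangle$. The products of weights $1,2,3,4,6$ are respectively
$$\alpha\gamma_1,\ \alpha\gamma_2;\qquad\alpha^2,\ \beta\bar\alpha;\qquad\beta\gamma_1,\ \beta\gamma_2;\qquad\alpha\beta;\qquad\beta^2 .$$
They are independent: $\alpha$ has rank six, $\beta$ has rank four and support $\langle e_0,\dots,e_3\rangle$, and $f_3$ occurs in $\beta\bar\alpha$ but not in $\alpha^2$. So $q$ is the only relation.

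Next we show that $H\wedge U=\wedge^3U$, which gives $\dim\Syz(H)=42-35=7$. Modulo $H$ the three $\pi_j$ are equal, so all $e_i\pi_j$ and $f_i\pi_j$ with $i\ge1$ lie in $H\wedge U$. Nine monomials of positive weight remain. Multiplying $\beta$ by $e_3,e_2,e_1,e_0,f_1,f_2$ yields
$$e_1e_2e_3,\quad e_0e_2e_3,\quad e_0e_1e_3,\quad e_0e_1e_2,\quad e_0f_1e_3,\quad e_0f_2e_3.$$
Multiplying $\alpha$ by $e_3,e_1,e_0$ then yields $f_1e_2e_3$, $e_1f_2e_3$, $e_0f_1e_2$. In weight zero,
$$\beta f_3=e_0\pi_3+e_1e_2f_3,\qquad\bar\alpha e_1=-e_0\pi_1+e_1e_2f_3 .$$
So we obtain the $e_0\pi_j$ and $e_1e_2f_3$, and $f_1f_2e_3$ by symmetry.

Finally take $\omega=\gamma_1$, $L=\langle\alpha,\bar\alpha,\beta,\bar\beta,\gamma_2\rangle$ and $P=\langle e_1,f_1\rangle$. The generators of $L$ stay independent when we set $e_1=f_1=0$, which proves $(*)$.
\end{proof}

\begin{lemma}\label{step}
If $\cV_n$ contains a tight plane satisfying $(*)$, so does $\cV_{n+1}$.
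\end{lemma}

\begin{proof}
Choose a basis $p_1,s_1,p_2,s_2$ of the support $S$ of $\omega$, with $P=\langle p_1,p_2\rangle$ and $\omega^2=p_1s_1p_2s_2$. Let $U'=U\oplus\CC z$ and
$$\eta_1=p_1s_1+zp_2,\qquad\eta_2=p_2s_2+zp_1,\qquad H'=L\oplus\langle\eta_1,\eta_2\rangle .$$
The support of $H'$ is $U'$. Since $\eta_1\eta_2=\omega^2$ in $\wedge^4U'$, we have the non-degenerate relation $q'=q_L+\eta_1\eta_2$.

\emph{Relations.} Write an arbitrary relation of $H'$ as
$$q_0+\eta_1\ell_1+\eta_2\ell_2+m_1\eta_1^2+m_2\eta_2^2+m\eta_1\eta_2,$$
with $q_0\in Sym^2L$ and $\ell_j\in L$. The coefficient of $z$ gives
$$p_2\ell_1+p_1\ell_2+2m_1p_2p_1s_1+2m_2p_1p_2s_2=0 .$$
Multiplying by $p_1$ and $p_2$, we find $p_1p_2\ell_j=0$, that is, $\ell_j\in P\wedge U$. So $\ell_1=\ell_2=0$, and then $m_1=m_2=0$. Now $q_0+m\omega^2$ is a relation of $H$, so our relation is $mq'$.

\emph{Syzygies.} Write an element of $\Syz(H')$ as $\tau+\ell\otimes z+\sum\eta_j\otimes(w_j+k_jz)$, with $\tau\in L\otimes U$, $\ell\in L$ and $w_j\in U$. The coefficient of $z$ gives
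$$\ell+p_1(w_2+k_1s_1)+p_2(w_1+k_2s_2)=0 .$$
Hence $\ell=0$, and by Cartan's lemma
$$w_2=-k_1s_1+h_1p_1+h_0p_2,\qquad w_1=-k_2s_2+h_0p_1+h_2p_2$$
for some scalars $h_j$. There is a unique $w\in S$ with $p_1s_1w_1+p_2s_2w_2=\omega w$, and $w=0$ only if $k_1=k_2=h_1=h_2=0$. The terms without $z$ say that $\tau+\omega\otimes w\in\Syz(H)$. This defines a linear map $\Syz(H')\to\Syz(H)$, in whose kernel only $h_0$ is free. So $\dim\Syz(H')\le n+2$, and $H'$ is tight by \eqref{triv}.

\emph{Property $(*)$.} Take $\omega'=\frac12(\eta_1+\eta_2)$ and $L'=L\oplus\CC(\eta_1-\eta_2)$, so that $q'=q_L-\frac14(\eta_1-\eta_2)^2+\omega'^2$. The form $2\omega'=p_1(s_1-z)+p_2(s_2-z)$ has rank four, and its support contains $W=\langle p_1,p_2,s_1-s_2\rangle$. Let $P'$ be a general two-plane in $W$. It does not contain $p_2-p_1$. It also satisfies $L\cap(P'\wedge U)=0$, since this open condition holds for $P$. Suppose that $\ell+m(\eta_1-\eta_2)\in P'\wedge U'$. The coefficient of $z$ gives $m(p_2-p_1)\in P'$, so $m=0$, and then $\ell=0$.
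\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
For $n\le5$, use Proposition \ref{five} and Lemma \ref{conn}. Let $n\ge6$. The planes with support $V$ form a Zariski open subset of $\cV_n$, which is non-empty by Lemma \ref{conn}. By Lemmas \ref{rigid}, \ref{base} and \ref{step}, it is not dense. So $\cV_n$ is reducible, and so is $\cX_n$, in which $\cV_n$ is open.
\end{proof}

\subsection{Planes spanned by forms of rank two}

Equation \eqref{Z} always holds for $t=0$, and then all the $\omega_i$ have rank two. For $n\le 6$, such planes are limits of planes of $\cV_n$, by irreducibility. This fails from $n=7$ on.

\begin{lemma}\label{CM}
Let $n\ge7$ and $c_{il}=1/(\lambda_i-\lambda_l)$. Then $t\mapsto D(c,t)$ is injective.
\end{lemma}

\begin{proof}
For a set of indices $J$, let $\Delta_J=\prod(\lambda_i-\lambda_j)$, the product being over $i<j$ in $J$. For $l\notin I$ we have $\delta_I(c^l)=\Delta_I/\prod_{i\in I}(\lambda_i-\lambda_l)$. With $J=I\cup\{l\}$, this gives $\delta_I(c^l)e_le_I=-\Delta_I^2\,e_J/\Delta_J$, because $e_J/\Delta_J$ does not depend on the ordering of $J$. Hence
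$$D(c,t)=-\sum_{|J|=4}\Big(\sum_{I\subset J}\Delta_I^2\,t_I\Big)\frac{e_J}{\Delta_J}.$$
Up to diagonal factors, this is the inclusion matrix of triples into quadruples, which is injective for $n\ge7$ \cite{Go}. Indeed, let $R$ send a subset to the sum of the subsets obtained by adding one element. On triples we have $R^*R=RR^*+(n-6)\,Id$, which is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
For $n\le6$, use Propositions \ref{five} and \ref{six}. Let $n\ge7$, and consider the point $(\lambda,c,0)\in Z_n$ given by Lemma \ref{CM}. Near it, the first term of \eqref{Z} has norm at least a positive constant times $|t|$, while the second is $O(|t|^2)$. So all nearby solutions have $t=0$. By Lemma \ref{normal}, a non-empty classical open subset of $\cX_n^h$ consists of planes spanned by forms of rank two. These have the degenerate relations $\omega_i^2$. Thus the non-empty Zariski open subset $\cV_n\cap\cX_n^h$ is not dense.
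\end{proof}

\subsection{Large families}

\begin{proposition}\label{large}
The variety $\cV_n\cap\cX^h_n$ has a component of dimension $O(n^2)$, and one of dimension at least $\binom{\lfloor n/2\rfloor}3$. In particular it is reducible for large $n$.
\end{proposition}

\begin{proof}
Let $c_{i1}=\lambda_i^2$ for $i\neq1$, and $c^l=0$ for $l>1$. Let $t_I=\varepsilon\ne0$ if $I\supset\{1,2\}$, and $t_I=0$ otherwise. Both terms of \eqref{Z} vanish, and the plane is in $\cV_n$ by Lemma \ref{conn}. Since $\delta_I(c^1)=\Delta_I$ for $1\notin I$, the map $D(c,\cdot)$ has rank $\binom{n-1}3$. For small $\varepsilon$, the Jacobian of \eqref{Z} has at least this rank. So $Z_n$ has local dimension at most $n^2+\binom{n-1}2$, and Lemma \ref{normal} gives the first component.

For the second, we may assume $n\ge6$. Split $\{1,\dots,n\}$ into $\lfloor n/2\rfloor$ blocks of size two or three. Choose $\varepsilon_i\ne0$ with $\sum\varepsilon_i^2=0$ on each block, and attach an arbitrary non-zero scalar $\tau$ to each triple of blocks. Put $c=0$. Put $t_{\{i,j,k\}}=\tau\varepsilon_i\varepsilon_j\varepsilon_k$ if $i,j,k$ lie in three different blocks, and $0$ otherwise. Then $\nu_i/\varepsilon_i$ depends only on the block of $i$, so \eqref{Z} holds. Different choices of the $\tau$ give different planes, all in $\cV_n$ by Lemma \ref{conn}.
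\end{proof}

\section{Classification of four-planes}

In the rest of the paper $V=\CC^6$. Endomorphisms of $V$ act on its exterior algebra as derivations. The spaces $K_1,K_2,K_3$ are the kernels on $\wedge^2V$ of the following traceless endomorphisms:
\begin{enumerate}
\item $Te_i=e_i$ and $Tf_i=-f_i$;
\item $Te_i=0$ and $Tf_i=e_i$;
\item $Te_i=Tf_3=0$, $Tf_1=e_1$ and $Tf_2=e_2$.
\end{enumerate}
Up to conjugation and scaling, these are all the traceless $T$ of rank at least two whose square is scalar.

\subsection{Degenerate relations}

\begin{lemma}\label{small}
Let $L\subset\wedge^2V$ be a non-zero subspace of dimension at most three, with a non-degenerate relation and no form of rank two. Then $L\wedge L=\wedge^4U$ for some hyperplane $U\subset V$.
\end{lemma}

\begin{proof}
Clearly $\dim L\ne1$. If $\dim L=2$, the relation can be written $\alpha\beta=0$. Then $\alpha$ has rank four and $L$ is a pencil in $\wedge^2\CC^4$, which is excluded. So $L$ has a basis with $\omega_1^2+\omega_2^2+\omega_3^2=0$.

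Suppose that $L$ contains forms of rank six. After a general orthogonal change of basis, the $\omega_i$ are invertible skew matrices, and the relation becomes $\sum\Pf(\omega_i)\omega_i^{-1}=0$. With $X=\omega_2\omega_1^{-1}$, this gives $L\subset\CC[X]\omega_1$. The elementary divisors of a skew pencil come in equal pairs \cite{Th}, so $X$ is conjugate to $X_0\oplus X_0$ with $X_0$ of size three. Hence $L=\CC[X]\omega_1$, and $X_0$ has a minimal polynomial of degree three. Some polynomial in $X_0$ then has rank one, and it yields a form of rank two in $L$, a contradiction.

So the $\omega_i^2$ are non-zero decomposable four-vectors with sum zero. This forces their supports to lie in a common hyperplane $U$. A pencil of relations of $L$ would contain a degenerate one, which we have excluded. Hence $\dim L\wedge L=5$, and $L\wedge L=\wedge^4U$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

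Suppose that $H$ has no form of rank two and is killed by one of the three endomorphisms $T$. Since $T$ is traceless, its actions on $\wedge^2V$ and $\wedge^4V$ are dual. So its kernel on $\wedge^4V$ has dimension nine. This kernel contains $H\wedge H$, so $H$ has a non-zero relation. If such a relation were degenerate, Lemma \ref{small} would show that $T$ kills $\wedge^4U$ for a hyperplane $U$. Then $T$ would preserve every hyperplane of $U$, and act on $U$ as a scalar, necessarily zero. This is impossible, since $T$ has rank at least two. So all non-zero relations are non-degenerate. They therefore span a line, and $H\in\cV_4$.

For the converse, we first reprove the observation of \cite{FM} that the general plane of $\cV_4$ lies in some $K_1$. The pairs $(T,H)$, with $T$ a traceless involution killing $H$, form an irreducible variety of dimension $18+20=38$. Let $H_0\subset K_1$ be spanned by the identity and the skew matrices. It contains no matrix of rank one, so $H_0\in\cV_4$. An endomorphism with diagonal blocks $P,P'$ and off-diagonal blocks $X,X'$ kills $\omega_M$ exactly when
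$$PM+MP'^t=0,\qquad MX^t\text{ and }X'M\text{ are symmetric}.$$
Suppose this holds on $H_0$. Then $P=-P'^t$ commutes with $\mathfrak{so}_3$, so it is scalar. Moreover $X$ is symmetric and anticommutes with $\mathfrak{so}_3$. It then also commutes with $[\mathfrak{so}_3,\mathfrak{so}_3]=\mathfrak{so}_3$, so $X=0$; likewise $X'=0$. Thus the projection $(T,H)\mapsto H$ has a finite fiber over $H_0$. Since $\cV_4$ is irreducible of dimension $38$, the image contains a dense subset of $\cV_4$.

The traceless endomorphisms with scalar square form a closed subset of $\PP(\mathrm{End}\,V)$. So, passing to the limit, \emph{every} $H\in\cV_4$ is killed by such an endomorphism $T\neq0$. It remains to exclude that $T=e\otimes\xi$ has rank one. In that case $e\wedge\iota_\xi\omega=0$ for all $\omega\in H$, so $H$ contains a three-plane $L\subset\wedge^2\ker\xi$. As $\dim Sym^2L=6>5=\dim\wedge^4\ker\xi$, we get a degenerate relation of $H$, a contradiction. \qed

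\section{Characteristic surfaces}

We recall the classification of cubic surfaces, see \cite{BW} and \cite[\S9.2]{Do}. An irreducible cubic which is not a cone either is one of two non-normal surfaces, or has only rational double points. In the latter case its singularities have one of the $21$ types
\begin{gather}
\emptyset,\ A_1,\ 2A_1,\ 3A_1,\ A_2,\ A_1+A_2,\ 2A_2,\ A_3,\ A_1+A_3,\ A_4,\ A_5;\label{l1}\\
4A_1,\ 2A_1+A_3,\ A_1+A_5;\label{l2}\\
2A_1+A_2,\ A_1+2A_2,\ 3A_2,\ A_1+A_4,\ D_4,\ D_5,\ E_6.\label{l3}
\end{gather}
Each type in \eqref{l2} corresponds to a single surface. We go through the three cases of Theorem \ref{B}.

\subsection{Determinantal planes}

Here $H\subset K_1$ is a space of $3\times3$ matrices, none of rank one, and $S_H$ is defined by the determinant.

\begin{lemma}
The determinant does not vanish identically on $H$, and $S_H$ is not a cone.
\end{lemma}

\begin{proof}
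Otherwise there is a non-zero $M_0\in H$ such that $\det(M+sM_0)$ is independent of $s$ for all $M\in H$. We may suppose that $M_0=\mathrm{diag}(1,1,0)$. The coefficients of $s^2$ and $s$ give $M_{33}=0$ and $M_{13}M_{31}+M_{23}M_{32}=0$ on $H$. The linear forms $M_{13},M_{23}$ are independent on $H$, since any three-dimensional space of $3\times2$ matrices contains one of rank one. So $(M_{31},M_{32})$ is a constant multiple of $(M_{23},-M_{13})$. Then $M_{13}=M_{23}=0$ defines a pencil of $2\times2$ matrices, which contains one of rank one.
\end{proof}

The next statement rests on the classical link between determinantal representations and roots of $E_6$, see \cite[\S9.3]{Do} and \cite{LLSS}. We include the short argument for the case we need.

\begin{lemma}\label{roots}
A cubic surface $S$ with only rational double points comes from a determinantal plane of $\cV_4$ if and only if its type is in \eqref{l1}.
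\end{lemma}

\begin{proof}
A determinantal representation of $S$ has no point of rank at most one exactly when its cokernel is a line bundle on $S$. Conversely, a line bundle $\cL$ on $S$ is the cokernel of such a representation, unique up to row and column operations, exactly when $\cL(-1)$ and $\cL(-2)$ have no cohomology \cite[Proposition 2.1]{ES}.

Let $\tilde S$ be the minimal resolution, and $h=-K_{\tilde S}$ the hyperplane class. Since the singularities are rational, pull-back preserves cohomology, and identifies line bundles on $S$ with classes orthogonal to the $(-2)$-curves \cite{Ar}. Write $h+\alpha$ for the class of $\cL$. By Riemann--Roch, the conditions $\chi(\alpha)=\chi(\alpha-h)=0$ mean that $\alpha\cdot h=0$ and $\alpha^2=-2$. That is, $\alpha$ is a root of $h^\perp\simeq E_6$.

Conversely, let $\alpha$ be a root orthogonal to the $(-2)$-curves. Neither of $\pm\alpha$ is effective: it would be a sum of such curves, and $\alpha^2$ would vanish. Also $h^2(\pm\alpha)=h^0(-h\mp\alpha)=0$. So $\pm\alpha$ have no cohomology, and neither has $\alpha-h$, by Serre duality.

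Thus $S$ occurs if and only if its root system is orthogonal to some root. The roots orthogonal to a given one form a system $A_5$, whose subsystems are listed in \eqref{l1}. We conclude because isomorphic subsystems of $E_6$ are conjugate under the Weyl group \cite{Dy}.
\end{proof}

The plane $H_0$, which already appears in \cite{FM}, gives the surface $d(a^2+b^2+c^2+d^2)=0$. This is a smooth quadric with a transverse plane.

\subsection{Symmetroids}

Let $H\subset K_2$, and put $A=\langle e_1,e_2,e_3\rangle$. For $\beta\in\wedge^2A$, the form $\omega_M+\beta$ has Pfaffian $\pm\det M$, and rank at least twice that of $M$. If $M=0$, its rank is at most two. If $M=uu^t$ with $0\neq u\in A$, its rank is two exactly when $u\wedge\beta=0$.

So $H\in\cV_4$ if and only if $H$ is the graph of a linear map $\beta:W\to\wedge^2A$, where $W$ is a four-plane of symmetric matrices and
$$u\wedge\beta(uu^t)\ne0\qquad\text{whenever }0\ne uu^t\in W.$$
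The two equations of $W$ define a pencil of conics in $\PP A$. Extending $\beta$ linearly to all symmetric matrices, we are asking that a cubic form have no zero on the base locus of this pencil. This is impossible if the base locus contains a curve. It holds for general $\beta$ if the base locus is finite.

Up to equivalence, six pencils of conics have finite base locus: the five Segre types containing a smooth conic, and $\langle u_1^2,u_2^2\rangle$. Their determinants are as follows, up to sign and in suitable coordinates.
$$\begin{array}{l|l|l}
W&\det M&S_H\\ \hline
M_{12}=M_{13}=M_{23}&abc+abd+acd+bcd&4A_1\\
M_{12}=0,\ M_{13}=M_{33}&abc-ad^2-bc^2&2A_1+A_3\\
M_{12}=0,\ M_{13}=M_{22}&abc-ad^2-c^3&A_1+A_5\\
M_{11}=M_{23}=0&a^2d+b^2c&\text{non-normal}\\
M_{11}=0,\ M_{13}=M_{22}&a^2d-2abc+b^3&\text{non-normal}\\
M_{11}=M_{22}=0&a(2bc-ad)&\text{reducible}
\end{array}$$
None of these is a cone. We obtain the three surfaces of \eqref{l2}, both non-normal surfaces, and a smooth quadric with a tangent plane.

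\subsection{Quadric cones}

Let $H\subset K_3$ belong to $\cV_4$, and let $x$ denote the coefficient of $\kappa=e_3f_3$. The Pfaffian is $\pm x(M_{11}M_{22}-M_{12}^2)$. The form $x$ is non-zero on $H$, for otherwise $H\wedge H$ would be divisible by $e_1e_2$ and have dimension at most six. The entries of $M$ are independent on $H$, since $H$ contains no pencil of $\wedge^2\CC^4$. So $S_H$ is the union of a plane and a quadric of rank three.

All three relative positions occur. Let
$$\eta_1=e_1f_1+e_2e_3,\quad\eta_2=e_2f_2+e_1f_3,\quad\eta_3=e_1f_2+e_2f_1,\quad\eta_4=e_1e_3+e_2f_3 ,$$
and consider the four-planes
$$\langle\eta_1,\eta_2,\eta_3,e_1e_2+\kappa\rangle,\qquad
\langle\eta_1,\eta_2,\eta_4,\eta_3+\kappa\rangle,\qquad
\langle\eta_1,\eta_3,\eta_4,\eta_2+\kappa\rangle .$$
A combination $\sum y_i\eta_i$ has rank two only if $(y_1,y_3,y_4,y_2)$ and $(y_3,y_2,y_1,y_4)$ are proportional, which forces all the $y_i$ to be non-zero. A form of rank two in $K_3$ with $x\ne0$ has $M=0$, because of the term $2x\kappa\omega_M$ in its square. So our three planes contain no form of rank two, and they belong to $\cV_4$. On the first one, $x$ is independent of $M$. On the other two, $x=M_{12}$ and $x=M_{22}$. The plane $x=0$ thus misses the vertex, cuts the cone in two lines, or is tangent to it.

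\subsection{Proof of Theorem \ref{C}}

We have obtained all the surfaces in \eqref{l1} and \eqref{l2}, both non-normal surfaces, and all five unions of a plane with an irreducible quadric. None of the three cases gives a surface in \eqref{l3}. Cones arise only from $K_3$, and they are then neither irreducible nor unions of three planes. This proves the first assertion.

A smooth surface $S$ comes only from determinantal planes. By the proof of Lemma \ref{roots}, their matrices correspond to the $72$ roots $\alpha$. Transposition replaces $\cL$ by $\cL^{-1}(2)$, hence $\alpha$ by $-\alpha$. It does not change the orbit of $H$, since up to sign it exchanges the $e_i$ with the $f_i$. On the other hand, the cokernel of the $6\times6$ skew matrix is $\cL\oplus\cL^{-1}(2)$, which determines $\pm\alpha$ by the Krull--Schmidt theorem. A general $S$ has no non-trivial automorphism, so it comes from exactly $36$ orbits. \qed

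\medskip\noindent{\it Remark}. These results amend two points in the first arXiv version of \cite{FM}. The degree $72$ given there counts a matrix and its transpose separately. Its list of reducible surfaces omits the smooth quadric with a tangent plane, and the quadric cone with a plane through the vertex. It also includes an example with three planes, whose relation $\omega^2+2\omega_2\omega_3$ (in the notation of that paper) is degenerate.

\end{document}
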